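# Product eigenfunctions and Tracy–Widom edges for SU($\nu$) particles with $1/r^2$ interaction in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that the trapped SU($\nu$) Calogero–Sutherland model with coupling $\lambda$ and unequal spin populations separates, on an explicit space of states and at finite particle number $N$, into $\nu$ one-component models with couplings $\theta_a=(1+a\lambda)/(1+(a-1)\lambda)$. We obtain orthogonal eigenfunctions with explicit norms, each equal to the Jastrow ground state times a product of $\nu$ Hermite symmetric functions. They exhaust every level up to the smallest difference between populations. In the same range, ground-state moments are products of moments of Gaussian $\beta$-ensembles. When the populations differ by much more than $N^{1/3}$, we prove that the edges of the $\nu$ spin clouds converge to independent Airy$_\beta$ processes with $\beta=2\theta_a$.

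&nbsp;

The one-dimensional gas with $1/r^2$ interaction goes back to Calogero [1] and Sutherland [2], and versions with SU($\nu$) spin exchange were studied in [3,4]. In a harmonic trap, the ground state for given spin populations is a Jastrow product. Vacek, Okiji and Kawakami [5] multiplied it by a sum of products of Hermite polynomials and found one eigenfunction on each level $I$. By the Hermite generating function, their sum is proportional to $H_I(N^{-1/2}\sum_i x_i)$, so these states are oscillations of the centre of mass. They left the other states open, and expected a systematic construction to explain Kawakami's description of the spectrum by $\nu$ kinds of renormalized oscillators [6].

Complete orthogonal bases have since been built from nonsymmetric Hermite polynomials [7] and from the Yangian symmetry [8], but they are not given in product form. Baker and Forrester [7] also found eigenfunctions in which difference products multiply a *single* Jack or Hermite polynomial with a shifted parameter. Awata, Matsuo and Yamamoto [9] bosonized the periodic model, where the exchange survives as a vertex operator coupling the species. Products of Jack functions with different parameters, and commuting copies of the one-component symmetry algebra, are known for instanton moduli spaces and quantum toroidal algebras [10,11]. The separation found below is a counterpart of that structure.

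Less is known about the statistics of the ground state. Kulkarni and Abanov [12] found the hydrodynamic density profiles for $\nu=2$. For equal populations and $\lambda=1/2$ or $1$, Rider and Valkó [13] realized the spin-summed distribution by block tridiagonal matrices and described its edge. We know of no earlier result on the fluctuations at the edge of a minority species, which lies in the bulk of the more populated ones.

In this Letter we construct product eigenfunctions in which all $\nu$ kinds of excitation are present at once, and use them to determine the limit law of every edge. We first put the single-component model in a form that allows a non-integer number of particles. We then treat the SU($\nu$) eigenfunctions, their norms and the ground-state moments, and finally the edges.

We set $\hbar=m=\omega_0=1$ and write $x_{ij}=x_i-x_j$, $\Delta=\prod_{i<j}x_{ij}$ and $\mathcal E=\sum_i x_i\partial_i$. For $n$ spinless particles with coupling $\theta>0$, and for $q(x)=1$ or $x^2$, define

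$$
L_q=\sum_i q(x_i)\Big[\partial_i^2+2\theta\sum_{j\ne i}\frac{\partial_i}{x_{ij}}\Big].\tag{1}
$$

For particles of mass $1/t$, the Hamiltonian with its ground state factored out is $\mathcal E-\frac t2L_1$. For measures $\rho,\rho'$ and a polynomial $\varphi$, put

$$
\langle\varphi\rangle_\rho=\int\varphi\,d\rho,\qquad
\langle\varphi\rangle_{\rho\rho'}=\iint\frac{\varphi(x)-\varphi(y)}{x-y}\,d\rho(x)\,d\rho'(y).
$$

Let $\rho=\sum_i\delta_{x_i}$, $p_k=\langle x^k\rangle_\rho$ and $v(x)=\sum_{k\ge1}kx^{k-1}\partial/\partial p_k$. On polynomials in the $p_k$ we have $\partial_i=v(x_i)$, and hence

$$
L_q=\langle qv^2\rangle_\rho-\langle q'v\rangle_\rho+(1-\theta)\langle(qv)'\rangle_\rho+\theta\langle qv\rangle_{\rho\rho}.\tag{2}
$$

Primes are $x$-derivatives, and power sums always stand to the left of the $\partial/\partial p_k$. Formula (2) makes sense for independent symbols $p_1,p_2,\dots$, with $p_k$ of degree $k$, and any real $p_0=n$ [14].

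Let $P_\kappa$ be the monic Jack function with parameter $\alpha=1/\theta$. Here $\kappa$ is a partition with $\ell(\kappa)$ rows, $|\kappa|$ boxes and conjugate $\kappa'$. We use three standard facts [14–16]. They hold for real $n$ because they are polynomial identities in $n$.

(i) $L_{x^2}P_\kappa=2\sum_{(i,j)\in\kappa}[\,j-1+\theta(n-i)]\,P_\kappa$.

(ii) The product $p_1P_\kappa$ is a combination of all the $P_{\kappa+\square}$ with nonzero coefficients. The operator $\nabla=\langle v\rangle_\rho=\frac12[L_1,p_1]$ sends $P_\kappa$ to a combination of the $P_{\kappa-\square}$. Moreover, $\frac t2\nabla$ is adjoint to $p_1$ for the form $B_0(P_\kappa,P_\mu)=\delta_{\kappa\mu}\mathcal N_\kappa$, where

$$
\mathcal N_\kappa(\theta,n,t)=\prod_{(i,j)\in\kappa}\frac t2\,[\,j-1+\theta(n-i+1)]\,
\frac{\kappa_i-j+1+\theta(\kappa'_j-i)}{\kappa_i-j+\theta(\kappa'_j-i+1)}.\tag{3}
$$

(iii) The shift $p_k\to p_k+z^k$ turns $P_\kappa$ into a combination of the $z^{|\kappa|-|\mu|}P_\mu$ with $\kappa/\mu$ a horizontal strip. The shift $p_k\to p_k-z^k/\theta$ does the same with vertical strips.

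By (iii), the two shifts produce degrees in $z$ at most $\kappa_1$ and $\ell(\kappa)$, respectively. Applied together, they remove only boxes on the rim of $\kappa$. The degree is then at most $\eta(\kappa)=\kappa_1+\ell(\kappa)-1$, with $\eta(\emptyset)=0$.

The Hermite symmetric functions [14] and the Gaussian average are

$$
h_\kappa=e^{-tL_1/4}P_\kappa,\qquad
\mathcal G(f)=\big(e^{tL_1/4}f\big)\big|_{p_1=p_2=\dots=0}.\tag{4}
$$

The exponentials terminate, since $L_1$ lowers the degree by two. For the same reason $(\mathcal E-\frac t2L_1)h_\kappa=|\kappa|h_\kappa$. As $2L_1=[\nabla,[\nabla,L_{x^2}]]$, the function $h_\kappa$ involves only $P_\mu$ with $\mu\subseteq\kappa$. For integer $n$, the functional $\mathcal G$ is the average in the Gaussian $\beta$-ensemble

$$
|\Delta|^{\beta}\,e^{-\sum_i x_i^2/t},\qquad\beta=2\theta,\tag{5}
$$

because both send $1$ to $1$ and annihilate every $h_\kappa$ with $\kappa\ne\emptyset$.

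We now turn to the SU($\nu$) Hamiltonian, with $\lambda\ge0$,

$$
H=\frac12\sum_{i=1}^N(-\partial_i^2+x_i^2)+\sum_{i<j}\frac{\lambda(\lambda+P^\sigma_{ij})}{x_{ij}^2}.\tag{6}
$$

It suffices to treat fermions, since the bosonic states of [5] follow on multiplying by $\prod_{i<j}\operatorname{sgn}x_{ij}$. The spin exchange $P^\sigma_{ij}$ then equals $-K_{ij}$, where $K_{ij}$ exchanges the coordinates. Fix populations $N_1\ge\dots\ge N_\nu\ge1$, and set

$$
g_a=N_a-N_{a+1},\qquad N_{\nu+1}=0,\qquad g=\min_{a<\nu}g_a .
$$

A state is determined by the component in which the particles of a fixed set $S_a$, of size $N_a$, have spin $a$. We write it as $|\Delta|^\lambda e^{-\sum x_i^2/2}\Phi$, with $\Phi$ a polynomial antisymmetric within each $S_a$. Such states are dense. On $\Phi$, the Hamiltonian acts as $\mathcal E-\frac12\mathcal D_1+\frac12[\lambda N(N-1)+N]$, where

$$
\mathcal D_q=\sum_iq(x_i)\Big[\partial_i^2+2\lambda\sum_{j\ne i}\frac{\partial_i}{x_{ij}}\Big]-2\lambda\sum_{i<j}\frac{Q(x_i,x_j)}{x_{ij}^2}(1-K_{ij}).\tag{7}
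$$

Here $Q=1$ for $q=1$, and $Q(x,y)=xy$ for $q=x^2$. Both operators preserve polynomials and commute with permutations.

Every $\Phi$ is divisible by $\Delta_G=\prod_a\Delta(S_a)$, the product of the Vandermonde determinants of the species. Counting degrees gives $\mathcal D_q\Delta_G=e_q\Delta_G$, with $e_1=0$. The ground state and its energy are therefore

$$
\Psi_G=|\Delta|^\lambda\Delta_G\,e^{-\sum x_i^2/2},\qquad
E_G=\tfrac12\Big[\lambda N(N-1)+\sum_aN_a^2\Big].\tag{8}
$$

The exponents in $\Psi_G$ form the matrix $\delta_{ab}+\lambda$, familiar from Jain's hierarchical quantum Hall states [17]. Its triangular factorization suggests the parameters

$$
t_a=1+a\lambda,\qquad \theta_a=\frac{t_a}{t_{a-1}},\qquad c_a=\frac{\lambda}{t_a},
$$

and, with $\rho_a=\sum_{i\in S_a}\delta_{x_i}$, the dressed densities

$$
\xi_a=\rho_a+c_a\sum_{b>a}\rho_b,\qquad p^{(a)}_k=\langle x^k\rangle_{\xi_a},\qquad n_a=p_0^{(a)}=N_a+c_a\sum_{b>a}N_b.\tag{9}
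$$

A label $(a)$ will mean that a single-component object is taken in the variables $p_k^{(a)}$, with $(\theta,n,t)=(\theta_a,n_a,t_{a-1})$. For a tuple of partitions $\boldsymbol\kappa=(\kappa^1,\dots,\kappa^\nu)$, our ansatz is

$$
\Psi_{\boldsymbol\kappa}=\Psi_G\prod_{a=1}^\nu h^{(a)}_{\kappa^a}.\tag{10}
$$

We call $\boldsymbol\kappa$ *admissible* if, with $\kappa^{\nu+1}=\emptyset$,

$$
\ell(\kappa^a)+\kappa^{a+1}_1\le g_a\qquad(a=1,\dots,\nu).\tag{11}
$$

To verify the ansatz, let $F$ be a polynomial in the symbols $p_k^{(a)}$. For $a<b$, exchange a particle of species $a$ at $z$ with one of species $b$ at $y$. This adds $\delta_y-\delta_z$ to $\rho_a$ and $\delta_z-\delta_y$ to $\rho_b$. Let $\phi(z)$ be the resulting change of $F$, regarded as a polynomial in $z$ at fixed $y$ and fixed power sums. We call $F$ *tame* if $\deg\phi\le N_a-N_b+1$ for all $a<b$. The basic identity is that, *for tame $F$,*

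$$
\Delta_G^{-1}\mathcal D_q(\Delta_GF)=(e_q+M_q)F,\qquad
M_q=\sum_a\Big[t_{a-1}L_q^{(a)}+(t_{a-1}-1)\langle q'v_a\rangle_{\xi_a}\Big],\tag{12}
$$

where $v_a=v^{(a)}$. In particular, $M_1=\sum_at_{a-1}L_1^{(a)}$ contains no coupling between different $a$.

To prove (12), we apply the product rule. With $\sigma_i$ the spin of particle $i$, the left side minus $e_qF$ equals

$$
\sum_iq(x_i)\Big[\partial_i^2+2\sum_{j\ne i}\frac{\lambda+\delta_{\sigma_i\sigma_j}}{x_{ij}}\,\partial_i\Big]F+2\lambda\sum_{a<b}\sum_{j\in S_b}X_{aj},\tag{13}
$$

$$
X_{aj}=\sum_{i\in S_a}\frac{K_{ij}\Delta_G}{\Delta_G}\,\frac{Q(x_i,x_j)\,(K_{ij}F-F)}{x_{ij}^2}.
$$

Put $A_a(z)=\prod_{i\in S_a}(z-x_i)$ and $y=x_j$. Then

$$
\frac{K_{ij}\Delta_G}{\Delta_G}=-\frac{A_a(y)A_b(x_i)}{x_{ij}^2\,A_a'(x_i)A_b'(y)},\qquad K_{ij}F-F=\phi(x_i).
$$

Thus $X_{aj}$ is $-A_a(y)/A_b'(y)$ times the sum of the residues, at the zeros of $A_a$, of

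$$
\frac{Q(z,y)\,A_b(z)\,\phi(z)}{A_a(z)\,(z-y)^4}.
$$

Tameness makes this function $O(z^{-2})$ at infinity. Its only other pole is at $z=y$, and it is at most double because $A_b(y)=\phi(y)=0$. Taking the residue there gives

$$
2X_{aj}=q\phi''+q'\phi'+2q\phi'\Big[\sum_{k\in S_b\setminus\{j\}}\frac1{y-x_k}-\sum_{i\in S_a}\frac1{y-x_i}\Big],\tag{14}
$$

with $q$, $\phi$ and their derivatives evaluated at $y$.

Let $u_a(x)$ be the operator $v(x)$ formed with the bare power sums of $\rho_a$, and let $u_{ba}=u_b-u_a$. The chain rule gives $\phi'(y)=u_{ba}(y)F$ and $\phi''(y)=(u_{ba}^2+u_{ba}')(y)F$. Summing (14) over $j$, we find that $2\sum_jX_{aj}$ is the result of applying to $F$ the operator

$$
\langle qu_{ba}^2\rangle_{\rho_b}+\langle qu_{ba}\rangle_{\rho_b\rho_b}+2\sum_{i\in S_a,\,j\in S_b}\frac{(qu_{ba})(x_j)}{x_{ij}}.
$$

The last term, multiplied by $\lambda$, combines with the first-order terms of (13) that link $S_a$ and $S_b$. Together they give $2\lambda\langle qu_a\rangle_{\rho_a\rho_b}$. The terms within one species are given by (2) with $\theta=1+\lambda$. Hence (13) is the action on $F$ of

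$$
\begin{aligned}
&\sum_b\Big[\langle qu_b^2-q'u_b-\lambda(qu_b)'\rangle_{\rho_b}+(1+\lambda)\langle qu_b\rangle_{\rho_b\rho_b}\Big]\\
&\quad+\lambda\sum_{a<b}\Big[\langle qu_{ba}^2\rangle_{\rho_b}+\langle qu_{ba}\rangle_{\rho_b\rho_b}+2\langle qu_a\rangle_{\rho_a\rho_b}\Big].
\end{aligned}\tag{15}
$$

It remains to pass to the dressed variables. By (9), $u_b=v_b+w_b$ with $w_b=\sum_{a<b}c_av_a$. Induction on $b$, using $t_bc_b=\lambda=t_b-t_{b-1}$, gives

$$
\lambda\sum_{a<b}u_a=t_{b-1}w_b,\qquad
\lambda\sum_{a<b}u_a^2=t_{b-1}w_b^2+\sum_{a<b}c_at_{a-1}v_a^2.
$$

It follows that

$$
\begin{aligned}
u_b^2+\lambda\sum_{a<b}u_{ba}^2&=t_{b-1}v_b^2+\sum_{a<b}c_at_{a-1}v_a^2,\\
(1+\lambda)u_b+\lambda\sum_{a<b}u_{ba}&=t_bv_b+\sum_{a<b}c_a^2t_av_a,\\
\lambda u_b&=c_bt_bv_b+\sum_{a<b}c_a^2t_av_a.
\end{aligned}
$$

These identities convert the terms of (15) carrying $\rho_b$, $\rho_b\rho_b$ and $\rho_b\rho_{b'}$ with $b'>b$, respectively. The remaining terms are linear in $u_b$ and $\rho_b$, and keep their form under $(u,\rho)\to(v,\xi)$. So (15) equals

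$$
\sum_a\Big[\langle t_{a-1}qv_a^2-q'v_a-\lambda(qv_a)'\rangle_{\xi_a}+t_a\langle qv_a\rangle_{\xi_a\xi_a}\Big].
$$

By (2) this is $M_q$, and (12) is proved.

Next consider $P_{\boldsymbol\kappa}=\prod_aP^{(a)}_{\kappa^a}$, and note that $1-c_a=1/\theta_a$. The exchange of species $a<b$ shifts $p^{(e)}_k$ by a multiple of $z^k-y^k$. The multiple is $-1/\theta_a$ for $e=a$, is $1-1/\theta_e$ for $a<e<b$, is $1$ for $e=b$, and vanishes otherwise. These are exactly the shifts in (iii). Therefore

$$
\deg\phi\le\ell(\kappa^a)+\sum_{a<e<b}\eta(\kappa^e)+\kappa_1^b.\tag{16}
$$

For admissible $\boldsymbol\kappa$, summing (11) bounds the right side by $N_a-N_b$. Adding one box raises it by at most one. Thus $P_{\boldsymbol\kappa}$ is tame if $\boldsymbol\kappa$ is admissible, or is obtained from an admissible tuple by adding one box.

Removing boxes preserves admissibility, so (12) can be iterated. It gives

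$$
e^{-\mathcal D_1/4}(\Delta_GP_{\boldsymbol\kappa})=\Delta_G\prod_ah^{(a)}_{\kappa^a}.
$$

Since $(\mathcal E-\frac12\mathcal D_1)e^{-\mathcal D_1/4}=e^{-\mathcal D_1/4}\mathcal E$, we conclude that *every admissible tuple gives an exact eigenfunction*,

$$
H\Psi_{\boldsymbol\kappa}=(E_G+I)\Psi_{\boldsymbol\kappa},\qquad I=\sum_a|\kappa^a|.\tag{17}
$$

We now show that *these eigenfunctions are orthogonal*, with

$$
\frac{(\Psi_{\boldsymbol\kappa},\Psi_{\boldsymbol\mu})}{(\Psi_G,\Psi_G)}=\delta_{\boldsymbol\kappa\boldsymbol\mu}\prod_a\mathcal N_{\kappa^a}(\theta_a,n_a,t_{a-1}).\tag{18}
$$

Let $D_i=\partial_i+\lambda\sum_{j\ne i}x_{ij}^{-1}(1-K_{ij})$ be the Dunkl operators, so that $\mathcal D_1=\sum_iD_i^2$. Dunkl's formula [18] states that the scalar product of $e^{-\mathcal D_1/4}\Phi$ and $e^{-\mathcal D_1/4}\Phi'$, with weight $|\Delta|^{2\lambda}e^{-\sum x_i^2}$, is a constant times $[\Phi,\Phi']=(\Phi(D/2)\Phi')(0)$. The left side of (18) is therefore $B(P_{\boldsymbol\kappa},P_{\boldsymbol\mu})$, where

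$$
B(F,F')=[\Delta_GF,\Delta_GF']\,/\,[\Delta_G,\Delta_G].
$$

We must compare $B$ with the product $B_0$ of the forms in (ii).

For the pairing $[\cdot,\cdot]$, the adjoint of $x_i$ is $D_i/2=\frac14[\mathcal D_1,x_i]$. For admissible $\boldsymbol\kappa$, both $P_{\boldsymbol\kappa}$ and $p_1^{(a)}P_{\boldsymbol\kappa}$ are tame, so (12) yields

$$
B(p_1^{(a)}F,P_{\boldsymbol\kappa})=\tfrac12t_{a-1}B(F,\nabla^{(a)}P_{\boldsymbol\kappa}).\tag{19}
$$

By (ii), $B_0$ obeys the same relation. The operator $\mathcal D_{x^2}$ is symmetric for the pairing. Indeed, up to a linear function of $\mathcal E$, it is the sum of the squares of the symmetric operators $x_iD_i+\lambda\sum_{j<i}K_{ij}$ [7, Sec. 2.1]. By (i), $P_{\boldsymbol\kappa}$ is an eigenfunction of $M_{x^2}$ with eigenvalue

$$
2\sum_a\sum_{(i,j)\in\kappa^a}\big[\,t_{a-1}\,j+t_a(n_a-i)-1\big].\tag{20}
$$

So both $B$ and $B_0$ vanish on two tame products whose eigenvalues (20) differ.

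We proceed by induction on the level, the case $I=0$ being trivial. Take admissible $\boldsymbol\kappa,\boldsymbol\mu$ on level $I\ge1$. Remove a box from some $\mu^a$ to obtain $\boldsymbol\mu^-$. By (19) and the induction hypothesis,

$$
(B-B_0)\big(p_1^{(a)}P_{\boldsymbol\mu^-},P_{\boldsymbol\kappa}\big)=0.
$$

Expand the first argument by (ii). The boxes that can be added to a partition have distinct values of $t_{a-1}j-t_ai$. At most one term therefore has the same eigenvalue (20) as $P_{\boldsymbol\kappa}$, and all the others contribute zero. The remaining term must then contribute zero as well. In particular $(B-B_0)(P_{\boldsymbol\mu},P_{\boldsymbol\kappa})=0$, which proves (18).

The norms are positive, since $\ell(\kappa^a)\le g_a\le n_a$. Level $I$ is the image under $e^{-\mathcal D_1/4}$ of the polynomials $\Phi$ of degree $\deg\Delta_G+I$. Its dimension is thus the number of tuples with $I$ boxes and $\ell(\kappa^a)\le N_a$. For $I\le g$, all these tuples are admissible. Hence *the functions (10) form an orthogonal basis of every level $I\le g$.*

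Some remarks relate (10) to earlier work. The case in which only $\kappa^\nu$ is nonempty is the fermionic counterpart of the single-factor formula of [7]. The sum $X=\sum_ix_i=\sum_ap_1^{(a)}/t_{a-1}$ is unchanged by exchanges. The proof of (17) therefore also applies to $\Psi_G\,e^{-M_1/4}(X^kP_{\boldsymbol\kappa})$, and empty partitions return the states of [5]. Finally, the ground-state energy separates too:

$$
E_G=\sum_a\tfrac12\big[\theta_an_a(n_a-1)+n_a\big].
$$

Within the range (11), the $\nu$ kinds of excitation anticipated in [6] are thus realized by $\nu$ independent one-component systems.

The separation also fixes the ground-state moments. Let $\mathbb E$ denote the average with density proportional to $\Psi_G^2$. Every $F$ of degree at most $g+1$ is tame. Write $F=\sum_ke^{-M_1/4}F_k$, where $F_k$ is the part of $e^{M_1/4}F$ of degree $k$. After multiplication by $\Psi_G$, each term with $k>0$ lies on an excited level and is orthogonal to $\Psi_G$. Hence $\mathbb EF=F_0$, that is,

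$$
\mathbb E\prod_af_a(p^{(a)})=\prod_a\mathcal G^{(a)}(f_a)\qquad\text{whenever}\quad\sum_a\deg f_a\le g+1.\tag{21}
$$

For instance, $\xi_\nu=\rho_\nu$. Up to degree $g+1$, the least populated species therefore has exactly the moments of the ensemble (5), with $N_\nu$ particles and $\beta=2\theta_\nu$.

We now use (21) to determine the edges. Define

$$
R_a=\sqrt{2t_an_a},\qquad\epsilon_a=\frac{R_a}{2n_a^{2/3}},\qquad\beta_a=\frac{2(1+a\lambda)}{1+(a-1)\lambda},\tag{22}
$$

and let $x^{(a)}_1>x^{(a)}_2>\cdots$ be the positions of species $a$. The Airy$_\beta$ process consists of the negatives of the Dirichlet eigenvalues of $-d^2/dx^2+x+2\beta^{-1/2}b'(x)$ on the half-line, with $b$ a Brownian motion. Its top point has the Tracy–Widom law TW$_\beta$ [19]. Our result is the following.

*Fix $\lambda\ge0$ and $\nu\ge2$. Suppose that $N_\nu\to\infty$ and $g/N^{1/3}\to\infty$. Then, for every $k$, the variables*

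$$
\frac{x_j^{(a)}-R_a}{\epsilon_a},\qquad1\le j\le k,\quad1\le a\le\nu,\tag{23}
$$

*converge jointly in law to the top $k$ points of independent Airy$_{\beta_a}$ processes $\mathcal A_1,\dots,\mathcal A_\nu$.*

The proof uses polynomials of degree $O(N^{1/3})$, as in the Chebyshev moment method of Feldheim and Sodin [20]. Two additional points need care: $n_a$ is not an integer, and only low moments are available. We write $\|\cdot\|_r$ for the $L^r$ norm and $\mathcal A(\varphi)$ for the sum of $\varphi$ over the points of $\mathcal A$.

We start with a single component and drop the label $a$. Put $m=n^{1/3}$, $n'=\lceil n\rceil$ and $s=(x-R)/\epsilon$, so that $x/R=1+s/2m^2$. In the ensemble (5) with $n'$ particles, the top points $s_i$ converge jointly to those of $\mathcal A$ [19, Theorem 1.1]. Moreover, for $y\ge1$ and $r\ge1$,

$$
\operatorname{Prob}(\max_is_i\ge y)\le Ce^{-y^{3/2}/C},\qquad
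\big\|\#\{i:|s_i|\le y\}\big\|_r\le C(y^{3/2}+r).\tag{24}
$$

The first bound is Theorem 1 of [21], together with the large-deviation bound stated after it. For the second, scale the spectrum to $[-2,2]$. By [22, Theorem 1.1], the empirical Stieltjes transform at $2+i\delta$ differs from the semicircular one by at most $Cr/(n'\delta)$ in $L^r$, for $\delta$ below a fixed constant. The number of points within $\delta$ of the edge is at most $2n'\delta$ times the imaginary part of this transform. This gives the bound for $y$ up to a constant times $n^{2/3}$, beyond which it is trivial.

Let $W(s)=(1+|s|)^{-2}$ for $s\le0$, and $W(s)=e^{\Lambda s}$ for $s\ge0$, with any fixed $\Lambda>0$. Summing (24) over dyadic intervals shows that $\sum_iW(s_i)$ is bounded in every $L^r$. It also shows that the part with $|s_i|>y$ tends to zero uniformly as $y\to\infty$. By Fatou's lemma, these bounds and (24) hold for $\mathcal A$.

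The bound on $\sum_iW(s_i)$ also holds uniformly for all ensembles with at most $n'$ particles, at the same $t$, $R$ and $\epsilon$. Indeed, these ensembles are the spectra of corners of one tridiagonal matrix [23], the spectra interlace, and $W$ is increasing.

Let $\chi$ be real, even, smooth and compactly supported. With $T_k$ the Chebyshev polynomials, define

$$
f(s)=\int\chi(\tau)\cos(\tau\sqrt{-s})\,d\tau,\qquad
f_m(s)=\frac1m\sum_{k\in\mathbb Z}\chi(k/m)\,T_{|k|}\Big(1+\frac s{2m^2}\Big).\tag{25}
$$

Then $f_m$ is a polynomial of degree $O(m)$, and $f_m\to f$ locally uniformly. Put $\hat\chi(w)=\int\chi(\tau)e^{i\tau w}d\tau$ and $\cos\vartheta=1+s/2m^2$. Poisson summation and integration by parts give, for every $p$,

$$
f_m(s)=\sum_{j\in\mathbb Z}\hat\chi\big(m(\vartheta+2\pi j)\big),\qquad
|\hat\chi(w)|\le C_p(1+|w|)^{-p}e^{C|\operatorname{Im}w|}.
$$

Let $s^*=-4m^2-s$ be the coordinate of the reflected point $-x$. There are three cases.

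- For $-4m^2\le s\le0$, we have $\vartheta\in[0,\pi]$ and $m\vartheta\ge\sqrt{|s|}$.
- For $s>0$, the angle $\vartheta$ is imaginary and $m|\vartheta|\le\sqrt s$.
- For $s^*>0$, we have $\operatorname{Re}\vartheta=\pi$ and $m|\operatorname{Im}\vartheta|\le\sqrt{s^*}$.

Taking $p$ and $\Lambda$ large, we obtain

$$
(1+s^2)f_m(s)^2\le C\big[W(s)+m^{-1}W(s^*)\big].\tag{26}
$$

We use the nonnegative test polynomials $\varphi=f_m^2$ and $\varphi=s^2f_m^2$, and denote their limits by $\varphi^\infty$. Let $F=\prod_{j=1}^r\sum_i\varphi_j(s_i)$, expressed in power sums. By (26) and the symmetry $x\to-x$, its average with $n'$ particles tends to $\mathbb E\prod_j\mathcal A(\varphi_j^\infty)$. Its averages with $1,\dots,n'$ particles are uniformly bounded.

To reach non-integer $n$, let $\Gamma(y)$ be $\mathcal G(F)$ with $p_0=y$, keeping the test polynomials fixed as functions of $x$. The operator $L_1$ is at most quadratic in $p_0$ and lowers the degree by two. So $\Gamma$ is a polynomial of degree $d=O(m)$, bounded at the integers of $[1,n']$. Markov's inequality for polynomials gives, on this interval,

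$$
\sup|\Gamma'|\le\frac{2d^2}{n'-1}\sup|\Gamma|=O(m^{-1})\sup|\Gamma|.
$$

Every point of the interval is within distance one of an integer, so $\sup|\Gamma|=O(1)$. Therefore $\Gamma(n)-\Gamma(n')=O(m^{-1})$.

We return to the SU($\nu$) gas. Let $\Xi_a$ be the image of the positive measure $\xi_a$ under $x\mapsto(x-R_a)/\epsilon_a$. A fixed product of test polynomials has degree $O(N^{1/3})$, so (21) eventually applies to it. We obtain

$$
\mathbb E\prod_{a,j}\Xi_a(\varphi_{a,j})\longrightarrow\prod_a\mathbb E\prod_j\mathcal A_a(\varphi^\infty_{a,j}).\tag{27}
$$

Given $y$, choose a nonzero $\chi\ge0$ with sufficiently small support. Then $f_m$ is eventually bounded below by a positive constant on $[-y,\infty)$, because $T_k\ge1$ on $[1,\infty)$. By (27), the $\Xi_a$ are tight in the vague topology, and

$$
\mathbb E\,\Xi_a([y,\infty))\le C/y^2\qquad(y\ge1).\tag{28}
$$

Let $(\Xi_a^\infty)$ be any subsequential limit in law. Positivity gives the tail estimate

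$$
\|\Xi_a(f_m^2\,1_{|s|>y})\|_r\le y^{-2}\|\Xi_a(s^2f_m^2)\|_r=O(y^{-2}).\tag{29}
$$

Hence the variables $\Xi_a^\infty(f^2)$, for all $a$ and all $f$ as in (25), have the same joint moments as the $\mathcal A_a(f^2)$. By Fatou's lemma, also $\|\Xi_a^\infty(s^2f^2)\|_r\le\|\mathcal A_a(s^2f^2)\|_r$.

Now take $\chi(\tau)=\chi_0(\tau/J)(4\pi\zeta)^{-1/2}e^{-\tau^2/4\zeta}$, where $\zeta>0$ and $\chi_0$ is a smooth even cutoff with $0\le\chi_0\le1$ and $\chi_0(0)=1$. As $J\to\infty$, we have $f\to e^{\zeta s}$ locally uniformly. The bound $(1+s^2)f^2\le CW$ holds uniformly in $J\ge1$, with $\Lambda=2\zeta+1$. The argument of (29) then shows that the $\Xi_a^\infty(e^{2\zeta s})$ have the same finite joint moments as the $\mathcal A_a(e^{2\zeta s})$, for all choices of $\zeta>0$.

By uniqueness of Laplace transforms, all joint moment measures of $(\Xi_a^\infty)$ and $(\mathcal A_a)$ agree. By (24), compactly supported statistics of $\mathcal A_a$ have $L^r$ norms $O(r)$, so their joint laws are determined by their moments. Thus $(\Xi_a)$ converges in law to $(\mathcal A_a)$.

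It remains to remove the species $b>a$ from $\Xi_a$. The definitions give

$$
R_a^2-R_{a+1}^2=2t_ag_a.
$$

If $R_{a+1}\ge R_a/2$, the ratio $(R_a-R_{a+1})/(\epsilon_a+\epsilon_{a+1})$ is of order $g_an_a^{-1/3}\ge gN^{-1/3}$. Otherwise it is at least of order $R_a$. In both cases it diverges. By (28), the rightmost particle of species $b$ is at most $R_b+O(\epsilon_b)$ in probability. So, for each fixed $y$ and with probability tending to one, only species $a$ contributes to $\Xi_a$ on $[-y,\infty)$. Finally, (28) prevents escape to $+\infty$, and each $\mathcal A_a$ has infinitely many points. This proves the convergence of (23).

The exponent $\beta_a$ differs from the one visible in the wave function. In $\Psi_G^2$, two particles of the same species repel with exponent $2(1+\lambda)$, and only the outermost edge retains this value. At the $a$-th edge, the $a-1$ denser species screen it to $\beta_a$. For $\lambda=1$, the successive edges have $\beta=4,\ 3,\ 8/3,\dots$. When all populations are of order $N$, the condition $g\gg N^{1/3}$ says precisely that neighbouring edges are much farther apart than their widths.

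In conclusion, the trapped SU($\nu$) model separates into $\nu$ one-component models throughout the range (11). The eigenfunctions (10) are orthogonal, have the norms (18), and are complete on all levels up to the smallest population difference. The same separation gives the exact moments (21) and a Tracy–Widom law for the edge of each species. We have not obtained product formulas for all states on higher levels, and our edge theorem does not cover population differences of order $N^{1/3}$ or smaller.
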